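\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Quasi-states, quasi-morphisms and pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable quasi-morphism on the Hamiltonian group induces a symplectic
quasi-state. We prove a theorem in the opposite direction. Let $\Sigma$ be a
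closed surface of genus at least two. Consider a Hamiltonian-invariant
quasi-state on $X\times\Sigma$ whose marginal on $\Sigma$ is invariant under
symplectic isotopies and spreads a fraction $\alpha>0$ of its mass according to
area. Then a fraction $\alpha$ of its marginal on $X$ is induced by a stable
quasi-morphism of defect at most $4\area(\Sigma)(1-\alpha)/\alpha$. The proof is
elementary and is modelled on the Milnor--Wood inequality. As applications we
obtain a Gleason-type linearity theorem, pairs of quasi-states which have no
invariant product, and an obstruction to quasi-states on certain aspherical
manifolds which does not presuppose a Poisson bracket inequality.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A symplectic quasi-state is a positive functional on the functions on a
symplectic manifold which is required to be linear only on Poisson-commuting
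pairs. The axioms are silent about all other pairs. Nevertheless, the
quasi-states of Floer theory are almost linear on almost commuting pairs.
Entov, Polterovich and Zapolsky \cite{EPZ} bounded their non-additivity by the
Poisson bracket, and Entov, Polterovich and Rosen \cite{EPR} bounded it by
iterated brackets. Both proofs use more than the axioms. They use a
quasi-morphism on the Hamiltonian group from which the quasi-state is derived.

How much of this quasi-morphism is already encoded in the axioms? The question
also bears on the existence problem for quasi-states. Dickstein \cite{Di}
showed that certain irrational tori carry no quasi-state which vanishes on
displaceable sets and obeys the Poisson bracket inequality. As he points out,
this does not exclude quasi-states as such, because the inequality is not among
the axioms.

In this paper we build a quasi-morphism out of an invariant quasi-state, at the
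price of multiplying the manifold by a surface. The idea is to realize
Hamiltonian diffeomorphisms $a$, $b$ and $ab$ as the holonomies of three
disjoint hypersurfaces which bound a domain. The mass of this domain measures a
failure of additivity, and masses lie between $0$ and $1$.

\subsection{Quasi-morphisms and quasi-states}

Let $(X,\omega)$ be a closed connected symplectic manifold of positive
dimension. We write $\|F\|$ for the uniform norm of a function and
$\langle F\rangle$ for its mean with respect to the Liouville measure. A
Hamiltonian $H:X\times[0,1]\to\R$ is \emph{normalized} if
$\langle H_t\rangle=0$ for all $t$. Its flow $\phi^t_H$ satisfies
$\frac{d}{dt}F\circ\phi^t_H=\{F,H_t\}\circ\phi^t_H$ and defines an element
$\phi_H$ of the universal cover $\cG$ of $\Ham(X)$.

A \emph{symplectic quasi-state} \cite{EP06} is a functional
$\ze:C^\infty(X)\to\R$ such that
\begin{enumerate}
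\item[(i)] $\ze(1)=1$;
\item[(ii)] $\ze(F)\le\ze(G)$ whenever $F\le G$;
\item[(iii)] $\ze$ is linear on the span of $F$ and $G$ whenever $\{F,G\}=0$.
\end{enumerate}
It is \emph{$\Ham$-invariant} if $\ze(F\circ\phi)=\ze(F)$ for all
$\phi\in\Ham(X)$. It has the \emph{vanishing property} if $\ze(F)=0$ for every
$F$ with displaceable support.

A function $\mu:\cG\to\R$ is a \emph{quasi-morphism} if its \emph{defect}
$$D(\mu)=\sup_{a,b\in\cG}|\mu(ab)-\mu(a)-\mu(b)|$$
is finite. It is \emph{homogeneous} if $\mu(a^k)=k\mu(a)$ for all $k\in\Z$. It
is \emph{stable} if for all normalized $H,K$
\begin{equation}\label{stable}
\mu(\phi_K)-\mu(\phi_H)\le\int_0^1\max_X(H_t-K_t)\,dt .
\end{equation}
A stable homogeneous quasi-morphism induces the $\Ham$-invariant quasi-state
$\ze_\mu(F)=\langle F\rangle-\mu(\phi_F)$. Put
$\Pi(F,G)=|\ze_\mu(F+G)-\ze_\mu(F)-\ze_\mu(G)|$. The main theorems of
\cite{EPZ} and \cite{EPR} state, respectively, that
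\begin{align}
\Pi(F,G)&\le\sqrt{2D(\mu)\,\|\{F,G\}\|},\label{epz}\\
\Pi(F,G)&\le c_N\,D(\mu)^{1-1/N}\,Q_N(F,G)^{1/N},\qquad N\ge2.\label{epr}
\end{align}
Here $Q_N(F,G)$ is the sum of the norms of the Lie monomials in $F,G$ with
$N-1$ brackets, and $c_N$ depends only on $N$.

\subsection{From quasi-states to quasi-morphisms}

Let $\Sigma$ be a closed connected surface of genus at least two, with an area
form $\sigma$ of total area $A$. Fix a non-separating simple closed curve
$c\subset\Sigma$. A \emph{collar} is an embedded annulus
$C=(\R/L\Z)\times[-w,w]$ with coordinates $(u,v)$ such that $\{u,v\}=1$. Its
\emph{core} is the curve $\{v=0\}$. A \emph{profile} on $C$ is a smooth
function of $v$ supported in $(-w,w)$, extended to $\Sigma$ by zero.

Let $\theta$ be a quasi-state on $\Sigma$ which is invariant under
$\Symp_0(\Sigma)$, the identity component of the symplectomorphism group. By
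Lemma \ref{density} below, there is a number $\alpha\in[0,1]$ such that
$$\theta(g)=\frac{\alpha}{A}\int_\Sigma g\,\sigma$$
for every profile $g$ on every collar whose core is isotopic to $c$. We call
$\alpha$ the \emph{area weight} of $\theta$.

\begin{exam}\label{fill}
The normalized area measure has $\alpha=1$. There is also a non-linear example.
Given a compact subsurface $W$, discard its components that lie in a disc, and
cap every contractible boundary circle of the remaining ones by the disc it
bounds. The resulting operation $W\mapsto\widehat W$ is monotone, preserves
disjoint unions, and commutes with passing to the closure of the complement.
Hence $W\mapsto\area(\widehat W)/A$ extends to a topological measure
\cite[\S2.2]{Za1}. This defines a quasi-state in the sense of Aarnes \cite{Aa},
which on a surface is automatically symplectic \cite[\S8]{EP06}. We denote it
by $\theta_{\rm fill}$. It is invariant under all symplectomorphisms, vanishes
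on discs, and has $\alpha=1$. It is the higher genus analogue of Grubb's
quasi-state on the torus, see \cite{Za2}.
\end{exam}

\begin{exam}\label{py}
The quasi-state associated by Rosenberg \cite{Ro} with Py's quasi-morphism
\cite{Py} is given by the Euler characteristic \cite{Za1} and has $\alpha=0$.
Its convex combinations with $\theta_{\rm fill}$ realize every area weight.
\end{exam}

A quasi-state $\ze$ on $M=X\times\Sigma$ has two \emph{marginals} $\ze_X$ and
$\ze_\Sigma$, its restrictions to the functions on the two factors. Here is the
main theorem.

\begin{thm}\label{main}
Let $\ze$ be a $\Ham$-invariant symplectic quasi-state on $X\times\Sigma$.
Suppose that $\ze_\Sigma$ is $\Symp_0(\Sigma)$-invariant and has area weight
$\alpha>0$. Then there is a stable homogeneous quasi-morphism $\mu:\cG\to\R$
with
$$D(\mu)\le 4A\,\frac{1-\alpha}{\alpha}$$
such that
$$\ze_X=\alpha\,\ze_\mu+(1-\alpha)\,\eta$$
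for some symplectic quasi-state $\eta$ on $X$.
\end{thm}

Nothing is assumed about $X$, and the bound on the defect does not depend on
it. When $\ze$ itself is invariant under $\Symp_0(\Sigma)$, the quasi-state
$\ze_\mu$ is explicit: $\ze_\mu(F)=\ze(Fg)/\ze(g)$ for any non-zero profile
$g\ge0$ on a collar of $c$. Thus $\ze$, conditioned on a neighborhood of $c$,
automatically obeys inequalities \eqref{epz} and \eqref{epr}.

\subsection{Applications}

In the two corollaries, $\ze$ is a $\Ham$-invariant quasi-state on
$X\times\Sigma$ whose marginal $\ze_\Sigma$ is $\Symp_0(\Sigma)$-invariant with
area weight $\alpha$. The first one is a linearity theorem in the spirit of
Gleason's.

\begin{cor}\label{gleason}
If $\alpha=1$, then $\ze_X$ is the normalized Liouville measure.
\end{cor}

\begin{proof}
The defect of $\mu$ vanishes, so $\mu$ is a homomorphism. The group $\cG$ is
perfect \cite{Ba}. Hence $\mu=0$ and $\ze_X(F)=\langle F\rangle$.
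\end{proof}

In particular, \emph{products of quasi-states need not exist}. If $\ze'$ is any
non-linear quasi-state on $X$, no $\Ham$-invariant quasi-state on
$X\times\Sigma$ has marginals $\ze'$ and $\theta_{\rm fill}$. This applies to
the Floer-theoretic quasi-state on $\mathbb{C}P^n$, and to a second copy of
$\theta_{\rm fill}$. Moreover, $\theta_{\rm fill}$ is not the marginal of any
$\Ham$-invariant quasi-state with the vanishing property on any product
$X\times\Sigma$, since the vanishing property would pass to $\ze_X$.

For $\alpha<1$ there is a quantitative version. Let $d(X)\in[0,\infty]$ be the
infimum of the defects of those stable homogeneous quasi-morphisms on $\cG$
whose quasi-states have the vanishing property. Applying \eqref{epz} to a fixed
partition of unity with displaceable supports, as in \cite{EPZ}, shows that
$d(X)>0$. Multiplying $\omega$ by $R>0$ multiplies $d(X)$ by $R$.

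\begin{cor}\label{bound}
If $\ze_X$ has the vanishing property, then
$$\alpha\le\frac{4A}{4A+d(X)} .$$
In particular, $\alpha\le 80A/(80A+R)$ if $X$ is a sphere of area $R$, and
$\alpha=0$ if $X$ is a product of two $2$-tori whose areas have irrational
ratio.
\end{cor}

\begin{proof}
Assume $\alpha>0$. For $F\ge0$ we have $0\le\alpha\ze_\mu(F)\le\ze_X(F)$. So
$\ze_\mu$ inherits the vanishing property, and
$d(X)\le4A(1-\alpha)/\alpha$.

On the round sphere, the vanishing property gives
$\ze_\mu(x^2)=\ze_\mu(y^2)=\ze_\mu(z^2)=0$, and hence $\Pi(x^2,y^2)=1$. Since
$\|\{x^2,y^2\}\|=16\pi/(3\sqrt3R)<10/R$, inequality \eqref{epz} yields
$d(X)\ge R/20$.

The irrational product of tori carries no quasi-state which has the vanishing
property and satisfies an inequality of the form \eqref{epz}. This is the
corollary of \cite[Theorem 1.16]{Di}. Thus $d(X)=\infty$.
\end{proof}

In the last case $X\times\Sigma$ is aspherical, and no inequality has been
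assumed of $\ze$. Part of the argument also works with a torus in place of
$\Sigma$, where no hypothesis on the second marginal is needed.

\begin{prop}\label{torus}
Let $\ze$ be a $\Ham$-invariant quasi-state on $X\times T^2$. Then $\ze_X$ is
Lipschitz in Hofer's geometry: if $F,G$ are normalized functions and $H,K$ are
normalized Hamiltonians with $\phi_H=\phi_F$ and $\phi_K=\phi_G$, then
$$|\ze_X(F)-\ze_X(G)|\le\int_0^1\|H_t-K_t\|\,dt .$$
\end{prop}

\subsection{Discussion and open problems}

The earlier results closest to ours are of two kinds. Dickstein and Zapolsky
\cite{DZ} proved that a particular soft construction due to Aarnes gives no
non-linear symplectic quasi-states in dimension at least four. Corollary
\ref{gleason} is also a statement that a soft two-dimensional example has no
higher-dimensional counterpart, but it concerns all invariant extensions rather
than one construction. Secondly, Polterovich observed that certain Lagrangian
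links become displaceable after stabilization by a large factor, see
\cite[Lemma 1.11]{MS}. The dependence on $R$ in Corollary \ref{bound} is a
phenomenon of the same flavor. Borman \cite{Bo} passes from a manifold to its
reductions, taking quasi-morphisms to quasi-morphisms and quasi-states to
quasi-states. We know of no earlier construction which starts from a
quasi-state and produces a quasi-morphism.

Let us state the limits of the result. We do not settle whether the standard
torus of dimension at least four carries a stable quasi-morphism \cite{EPR}
other than zero, or a non-linear quasi-state \cite{EP08}. Theorem \ref{main}
says nothing when $\alpha=0$. We also have no example in which the quasi-state
$\ze_\mu$ it produces is non-linear, so at present all its applications are
obstructions.

\begin{problem}
Is there a quasi-state as in Theorem \ref{main} with $\ze_\mu$ non-linear, say
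for $X=S^2$? If so, is $(1-\alpha)/\alpha$ the correct order of the defect?
\end{problem}

\begin{problem}
Let $X$ be the irrational torus of Corollary \ref{bound}. Is there a
$\Ham$-invariant quasi-state on $X\times\Sigma$ with the vanishing property
whose marginal on $\Sigma$ is that of Example \ref{py}?
\end{problem}

\subsection{Twisted projections}\label{twist}

Our tool is a version of the suspension construction \cite{Po}. It can be
viewed as a flat Hamiltonian connection over $\Sigma$, and Theorem \ref{main}
as an analogue of the inequality of Milnor and Wood \cite{Mi,Wo}, with the
total mass of $\ze$ in the role of the Euler characteristic.

A \emph{band} is an embedded annulus
$B=[0,1]\times(\R/\ell\Z)\subset\Sigma$ with coordinates $(r,y)$ such that
$\{r,y\}=1$. Fix two disjoint bands $B_1,B_2$. Let $\cH$ be the vector space of
pairs $H=(H^1,H^2)$ of smooth functions on $X\times[0,1]$ which vanish near
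$r=0$ and $r=1$, with the uniform norm. The \emph{twisted projection}
$\pi_H:M\to\Sigma$ is given by
$$\pi_H(x,r,y)=\bigl(r,\;y+H^j(x,r)\bigr)\quad\text{on }X\times B_j,$$
and by the ordinary projection elsewhere. Since $\{r,y+H^j(x,r)\}=1$, it is a
Poisson map. There is no restriction on the size of $H$, because $y$ is
periodic.

We say that a collar $C$ \emph{crosses} a band $B$ if $C\cap B$ is a rectangle
$\{|y-y_0|\le w\}$ on which $u=r+\text{const}$ and $v=y-y_0$.

\begin{lem}\label{config}
For every $\eps>0$ there are disjoint bands $B_1,B_2$ and disjoint collars
$C_1,C_2,C_3$ with the same $w$ such that:
\begin{enumerate}
\item[(i)] the cores bound a pair of pants $P$, and $v$ increases into $P$ on
$C_3$ and out of $P$ on $C_1$ and $C_2$;
\item[(ii)] $C_3$ crosses both bands, and for $j=1,2$ the collar $C_j$ crosses
$B_j$ and misses the other band;
\item[(iii)] the core of $C_3$ is isotopic to $c$, and $\area(C_3)>A-\eps$.
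\end{enumerate}
\end{lem}

\begin{proof}
As the genus is at least two, there is a pair of pants $P$ with connected
complement and boundary $c_1\cup c_2\cup c_3$, where $c_3=c$. Join $c_3$ to
$c_1$ and to $c_2$ by disjoint arcs in $P$. Join the same endpoints by disjoint
arcs in the complement. This gives disjoint closed curves $d_1,d_2$, and we
orient $d_j$ so that it enters $P$ through $c_3$ and leaves through $c_j$.

Model a neighborhood of these five curves by standard collars and bands glued
along rectangles, with $y$ increasing along $d_j$. Extend the area form of the
model to $\Sigma$. Then (i) and (ii) hold for this form.

Now multiply the form by a positive function $m$ which equals $1$ on
$B_1\cup B_2\cup C_1\cup C_2$ and depends only on $u$ on $C_3$. We can make the
integral of $m$ over $C_3$ arbitrarily large while the integral over the
complement stays bounded. The collar $C_3$ keeps its form, with the new
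coordinate $\int m\,du$. Finally, rescale the form to total area $A$, rescaling
$v$ and $y$ accordingly. By Moser's theorem a diffeomorphism isotopic to the
identity takes it to $\sigma$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Averaging and conditioning}\label{cond}

Call a functional $\theta:C^\infty(\Sigma)\to\R$ \emph{admissible} if it
satisfies axioms (ii) and (iii) and is $\Symp_0(\Sigma)$-invariant.

\begin{lem}\label{density}
For every admissible $\theta$ there is a number $\kappa(\theta)\ge0$ such that
$\theta(g)=\kappa(\theta)\int g\,\sigma$ for every profile $g$ on every collar
whose core is isotopic to $c$.
\end{lem}

\begin{proof}
Profiles on a given collar commute, so on them $\theta$ is given by a positive
measure in $v$. Since the core is non-separating, the restriction of $du$ to
any thinner collar extends to a closed form on $\Sigma$. The corresponding
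symplectic flow translates $v$ on that collar. So the measure is a multiple of
$dv$.

Given two collars with isotopic cores, shrink them to the same small area.
There is then an area-preserving identification between them which takes
profiles to profiles and extends to a diffeomorphism isotopic to the identity.
The complements are connected and have equal area. By Moser's theorem the
extension can be chosen in $\Symp_0(\Sigma)$. Hence the two multiples agree.
\end{proof}

The area weight of an invariant quasi-state $\theta$ is $A\kappa(\theta)$. It
is at most $1$ by Lemma \ref{config}(iii).

Let $\ze$ be as in Theorem \ref{main}. The $\Ham(M)$-invariant quasi-states
with the same marginals as $\ze$ form a convex set, compact in the topology of
pointwise convergence. The group $\Symp_0(\Sigma)$ acts on it by continuous
affine maps, through the abelian quotient $\Symp_0(\Sigma)/\Ham(\Sigma)$. By
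the Markov--Kakutani theorem there is a fixed point. \emph{We may therefore
assume that $\ze$ is also invariant under $\id\times\psi$ for all
$\psi\in\Symp_0(\Sigma)$.} A symplectic isotopy with zero flux ends in
$\Ham(M)$ \cite{Ba}. So $\ze$ is invariant under every symplectic isotopy of
$M$ whose flux is pulled back from $\Sigma$.

Put $\kappa=\kappa(\ze_\Sigma)=\alpha/A$. For a profile $g\ge0$, $g\ne0$, on a
collar with core isotopic to $c$, define
$$\xi(F)=\ze(Fg)/\ze(g),\qquad F\in C^\infty(X).$$
Since $\{Fg,Gg\}=g^2\{F,G\}$, this is a quasi-state on $X$. For $F\ge0$ the
functional $\theta_F(f)=\ze(Ff)$ on $C^\infty(\Sigma)$ is admissible, and
\begin{equation}\label{kxi}
\kappa(\theta_F)=\kappa\,\xi(F).
\end{equation}
In particular $\xi$ depends neither on $g$ nor on the collar.

Choose profiles $0\le g_n\le1$ with $\int g_n\,\sigma\to A$. The functions
$Fg_n$ and $F(1-g_n)$ commute, so
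$$\ze_X(F)-\alpha\,\xi(F)=\lim_{n\to\infty}\ze\bigl(F(1-g_n)\bigr).$$
The right-hand side satisfies axioms (ii) and (iii) and equals $1-\alpha$ at
$F=1$. Therefore
\begin{equation}\label{decomp}
\ze_X=\alpha\,\xi+(1-\alpha)\,\eta
\end{equation}
for a quasi-state $\eta$. It remains to show that $\xi$ is induced by a
quasi-morphism.

\subsection{Using twisted projections}

Fix $\eps>0$ and a configuration as in Lemma \ref{config}. Put $\delta=w/100$.
Fix a smooth non-decreasing function $\chi$ which equals $0$ on
$(-\infty,-\delta]$ and $1$ on $[\delta,\infty)$. Define a smoothed indicator
function $f$ of $P$ as follows. It equals $\chi(v)$ on $C_3$ and $1-\chi(v)$ on
$C_1$ and $C_2$. Outside the collars it equals $1$ in $P$ and $0$ elsewhere.
The mass of the twisted pair of pants is
$$m(H)=\ze(f\circ\pi_H),\qquad H\in\cH .$$

The next proposition expresses the change of this mass as a sum of fluxes
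through the three boundary hypersurfaces. It is proved in Section \ref{flux}.

\begin{prop}\label{key}
There are functions $\Phi_1(H^1)$, $\Phi_2(H^2)$ and $\Phi_3(H^1,H^2)$,
vanishing at zero, with the following properties.
\begin{enumerate}
\item[(a)] $m(H)-m(0)=\Phi_3(H^1,H^2)-\Phi_1(H^1)-\Phi_2(H^2)$.
\item[(b)] $\ze(g\circ\pi_H)=\kappa\int g\,\sigma$ for all $H\in\cH$ and all
profiles $g$ on $C_3$.
\item[(c)] $\Phi_3(H^1,0)-\Phi_3(K^1,0)\le
\kappa\int_0^1\max_X(H^1_r-K^1_r)\,dr$.
\item[(d)] For normalized $H^1$ and $H^2$, the number $\Phi_3(H^1,H^2)$ depends
only on the product $\phi_{H^1}\phi_{H^2}\in\cG$.
\item[(e)] $\Phi_3(\beta F,0)=\kappa\,\xi(F)$ for all $F\in C^\infty(X)$ and
all $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
After a change of time, every element of $\cG$ is generated by a normalized
Hamiltonian which vanishes near $r=0,1$. By (d), there is a function
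$\varphi:\cG\to\R$ with
$$\Phi_3(H^1,H^2)=\kappa\,\varphi(\phi_{H^1}\phi_{H^2})$$
for all normalized pairs. Write $a=\phi_{H^1}$ and $b=\phi_{H^2}$. Apply (a) to
$(H^1,H^2)$, $(H^1,0)$ and $(0,H^2)$. The terms $\Phi_1$ and $\Phi_2$ cancel,
and we get
\begin{multline}\label{four}
\kappa\bigl(\varphi(ab)-\varphi(a)-\varphi(b)\bigr)\\
=m(H^1,H^2)-m(H^1,0)-m(0,H^2)+m(0,0).
\end{multline}

Choose a profile $0\le g\le1$ on $C_3$ with $\int g\,\sigma>A-\eps$. The
functions $fg\le f$ and $(1-f)g\le1-f$ are profiles on $C_3$. By monotonicity
and (b),
$$\kappa\int fg\,\sigma\;\le\;m(H)\;\le\;1-\kappa\int(1-f)g\,\sigma .$$
So all values of $m$ lie in an interval of length at most
$1-\kappa(A-\eps)$. By \eqref{four}, $\varphi$ is a quasi-morphism and
$$D(\varphi)\le2\bigl(\kappa^{-1}-A+\eps\bigr).$$

Put $\mu_\eps(a)=-\lim_{k\to\infty}\varphi(a^k)/k$. This is a homogeneous
quasi-morphism. Homogenization at most doubles the defect
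\cite[Corollary 2.59]{Ca}, so
$$D(\mu_\eps)\le4A\,\frac{1-\alpha}{\alpha}+4\eps .$$
The integral in \eqref{stable} does not change under a common monotone change
of time. Hence (c) shows that $-\varphi$ satisfies \eqref{stable}. Applying
this to $k$-fold concatenations and dividing by $k$, we see that $\mu_\eps$ is
stable. By (e), $\varphi(\phi_F^k)=k\,\xi(F)$ for normalized $F$. Thus
$\ze_{\mu_\eps}=\xi$.

By stability the functions $\mu_\eps$ are pointwise bounded, uniformly in
$\eps$. Let $\mu$ be a cluster point as $\eps\to0$ in the topology of pointwise
convergence. It is homogeneous and stable, it has the required defect, and
$\ze_\mu=\xi$. Together with \eqref{decomp} this proves the theorem.
\end{proof}

\subsection{Constructing the flux}\label{flux}

Let $C$ be one of the three collars, with $u\in\R/L\Z$. For $H\in\cH$ let
$\bH$ be the periodic Hamiltonian on $X\times(\R/L\Z)$ which equals $H^j$ on
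the $u$-interval where $C$ crosses $B_j$, and vanishes elsewhere. We use bold
letters in the same way for other elements of $\cH$.

On the twisted collar $C^H=\pi_H^{-1}(C)$ we use the coordinates $(x,u,v)$,
where $(u,v)=\pi_H$. The bracket of two functions of $(x,u)$ is their bracket
$\{\cdot,\cdot\}_X$ in the variable $x$, and for a function $G(x,u)$
\begin{equation}\label{bracket}
\{G,v\}=\partial_uG+\{G,\bH\}_X .
\end{equation}
If $H$ is replaced by $H+h$ with $\|h\|\le\delta$, then on the set
$\{|v|\le w-\delta\}$ the coordinate $u$ is unchanged and $v$ is replaced by
$v+\bh$.

For a smooth function $k(x,u)$ with $\|k\|\le2\delta$, put
$$p(H,k)=\chi(v+k)-\chi(v-w/2)\quad\text{on }C^H,$$
and extend it to $M$ by zero. This is a plateau function whose near edge has
been moved by $k$. Define
$$\Delta(H,k)=\ze\bigl(p(H,k)\bigr)-\ze\bigl(p(H,0)\bigr).$$

\begin{lem}\label{integrate}
There is a function $\Phi:\cH\to\R$ with $\Phi(0)=0$ such that
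$$\Phi(H+h)-\Phi(H)=\Delta(H,\bh)\qquad\text{whenever }\|h\|\le\delta .$$
It is monotone, and it depends only on those $H^j$ for which $C$ crosses $B_j$.
\end{lem}

\begin{proof}
We first check that the position of the far edge does not matter. On $C^H$
consider the steps
$$S=\chi(v+k),\qquad R=\chi(v+k'-w/2),\qquad R_*=\chi(v-3w/4),$$
where $\|k\|,\|k'\|\le2\delta$. Their differentials have disjoint supports.
Hence $S-R$ and $R-R_*$, extended by zero, commute, and
$$\ze(S-R_*)=\ze(S-R)+\ze(R-R_*).$$
Consequently, for two steps $S,S'$ of the first kind, the difference
$\ze(S'-R)-\ze(S-R)$ does not depend on $k'$.

Let $\|h\|,\|h'\|\le\delta$. In the coordinates of $C^H$ we have
$$p(H+h,\bh')=\chi(v+\bh+\bh')-\chi(v+\bh-w/2).$$
By the previous paragraph,
$$\Delta(H,\bh+\bh')=\Delta(H,\bh)+\Delta(H+h,\bh').$$
Define $\Phi(H)$ by summing $\Delta$ over a fine subdivision of the segment
from $0$ to $H$. The last identity shows that such sums vanish around small
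triangles. By subdivision they vanish around all triangles in $\cH$, which
gives the formula for $\Phi(H+h)-\Phi(H)$.

If $h\ge0$, then $p(H,\bh)\ge p(H,0)$, so $\Phi$ is monotone. Finally,
$p(H,\bh)$ does not involve a band which $C$ misses.
\end{proof}

We denote by $\Phi_i$ the function associated with $C_i$. The next lemma
recognizes the motions of the near edge which are Hamiltonian.

\begin{lem}\label{transport}
Let $k_s(x,u)$ and $G_s(x,u)$ be smooth families of functions, periodic in $u$,
such that $\|k_s\|\le2\delta$ and
$$\partial_sk_s=\partial_uG_s+\{G_s,\bH+k_s\}_X .$$
Then the functions $p(H,k_s)$ are obtained from one another by Hamiltonian
diffeomorphisms of $M$.
\end{lem}

\begin{proof}
Put $v_s=v+k_s$. By \eqref{bracket}, $\partial_sv_s=\{G_s,v_s\}$. Let $\gamma$
be a smooth function equal to $1$ on $[-\delta,\delta]$ and supported in
$(-2\delta,2\delta)$. Extend $\widehat G_s=\gamma(v_s)G_s$ to $M$ by zero. The
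step $\chi(v-w/2)$ vanishes near the support of $\widehat G_s$. Therefore
$p_s=p(H,k_s)$ satisfies
$$\partial_sp_s+\{p_s,\widehat G_s\}
=\chi'(v_s)\bigl(1-\gamma(v_s)\bigr)\,\partial_sv_s=0 .$$
So $p_s$ is transported by the flow of $\widehat G_s$.
\end{proof}

We shall also use the case where $X$ is a point, $H=0$ and $C=C_3$. For a
function $b(u)$ with $\|b\|\le\delta$ write
$p_b=\chi(v+b)-\chi(v-w/2)\in C^\infty(\Sigma)$. Let $\bar b$ be the mean of
$b$. Apply Lemma \ref{transport} with $k_s=\bar b+s(b-\bar b)$ and with $G_s$ a
primitive of $b-\bar b$. It shows that $p_b$ and the profile $p_{\bar b}$
differ by a Hamiltonian diffeomorphism. By Lemma \ref{density}, every
admissible $\theta$ satisfies
\begin{equation}\label{shift}
\theta(p_b)-\theta(p_0)=\kappa(\theta)\int b\,du .
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{(a)} Let $\|h\|\le\delta$. The three twisted collars $C_i^H$ are
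disjoint, and outside them $f\circ\pi_{H+h}=f\circ\pi_H$. Let $f_0$ be obtained
from $f\circ\pi_H$ by replacing $\chi(v)$ with $\chi(v-w/2)$ in each of them.
Then
$$f\circ\pi_{H+h}=f_0+p_3(H,\bh)-p_1(H,\bh)-p_2(H,\bh),$$
where the index refers to the collar. The four summands commute pairwise.
Indeed, the $p_i$ have disjoint supports, and on $C_i^H$ the function $f_0$ is
an affine function of the far edge of $p_i$. Applying $\ze$ and subtracting the
same identity for $h=0$, we get
$$m(H+h)-m(H)=\Delta_3(H,\bh)-\Delta_1(H,\bh)-\Delta_2(H,\bh).$$
Summing along the segment from $0$ to $H$ gives (a).

For the rest of the proof $C=C_3$ and $\Phi=\Phi_3$.

\medskip
\textbf{(b)} Since $\pi_H$ is Poisson, $\theta_H(g)=\ze(g\circ\pi_H)$ is a
quasi-state on $\Sigma$. A symplectic isotopy of $\Sigma$ generated by closed
forms $\lambda_t$ lifts, through $\pi_H$, to the isotopy of $M$ generated by
$\pi_H^*\lambda_t$. As $\pi_H$ is homotopic to the projection, the flux of the
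lift is pulled back from $\Sigma$. Hence $\theta_H$ is admissible, and we must
show that $\kappa(\theta_H)=\kappa$.

For $\beta\in C_c^\infty(0,1)$ let $\psi_\beta\in\Symp_0(\Sigma)$ be the map
$(r,y)\mapsto(r,y+\beta(r))$ on $B_1$, extended by the identity. Regard $\beta$
as the element $(\beta,0)$ of $\cH$. Then
$$p(H+\beta,k)=p(H,k)\circ(\id\times\psi_\beta),$$
so $\Delta(H+\beta,k)=\Delta(H,k)$. It follows that $\Phi(H+\beta)-\Phi(H)$
does not depend on $H$. On the other hand, if $\|\beta\|\le\delta$, then
\eqref{shift} applied to $\theta_H$ gives
$$\Phi(H+\beta)-\Phi(H)=\kappa(\theta_H)\int_0^1\beta\,dr .$$
Thus $\kappa(\theta_H)=\kappa(\theta_0)=\kappa$, which is (b).

\medskip
\textbf{(c)} Summing small increments, we have just obtained
$\Phi(H+\beta)=\Phi(H)+\kappa\int\beta$ for all $\beta\in C_c^\infty(0,1)$. If
$\beta(r)\ge\max_X(H^1_r-K^1_r)$ for all $r$, then monotonicity gives
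$$\Phi(H^1,0)\le\Phi(K^1+\beta,0)=\Phi(K^1,0)+\kappa\int\beta .$$
The function $r\mapsto\max_X(H^1_r-K^1_r)$ is continuous and compactly
supported in $(0,1)$. Approximating it from above by such $\beta$ proves (c).

\medskip
\textbf{(d)} Choose the origin of $u$ outside the bands, so that as $u$ runs
through $[0,L]$ the collar crosses $B_2$ first. The flow $g_u$ of $\bH$ then
represents $\phi_{H^1}\phi_{H^2}$.

Suppose that two normalized pairs have the same product. Their flows are
homotopic with fixed ends, and both are stationary outside a union $J$ of two
compact intervals interior to the crossing intervals. Choose a smooth
non-decreasing map $\tau:[0,L]\to[0,L]$ which fixes the endpoints and collapses
each component of the complement of $J$ to one of its points. Composing the
homotopy with $\tau$ makes all its paths stationary outside $J$. Linear
interpolation between $u$ and $\tau(u)$ joins its two end paths to the original
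flows, within the same class. So the two pairs are joined by a piecewise smooth
family $H(s)$ of normalized pairs whose flows $g^s_u$ have $g^s_L$ independent
of $s$.

On each smooth piece put
$$G_s(\cdot,u)=\Bigl(\int_0^u\partial_s\bH_t(s)\circ g^s_t\,dt\Bigr)
\circ(g^s_u)^{-1}.$$
Differentiating $G_s(\cdot,u)\circ g^s_u$ in $u$ gives
$$\partial_uG_s+\{G_s,\bH(s)\}_X=\partial_s\bH(s).$$
By variation of constants, $G_s(\cdot,u)$ is a Hamiltonian generating the path
$s\mapsto g^s_u$. Hence $G_s(\cdot,L)$ is constant. It has zero mean, so it
vanishes. Since $\bH(s)$ vanishes near $u=0$ and $u=L$, so does $G_s$, and
$G_s$ is a smooth periodic function of $u$.

Fix $s_0$. For $s$ close to $s_0$, Lemma \ref{transport} applies with
$H=H(s_0)$ and $k_s=\bH(s)-\bH(s_0)$. By $\Ham$-invariance,
$$\Phi(H(s))-\Phi(H(s_0))=\Delta(H(s_0),k_s)=0 .$$
Thus $\Phi$ is constant along the family.

\medskip
\textbf{(e)} Let $b(u)$ be the periodic function corresponding to $(\beta,0)$,
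so that $\int b\,du=1$. Write $t\beta F$ for the pair $(t\beta F,0)$. It
suffices to show that
\begin{equation}\label{incr}
\Delta(t\beta F,\;sbF)=\kappa\,s\,\xi(F)
\end{equation}
for all $t$ and all $s$ with $|s|\,\|\beta\|\,\|F\|\le\delta$.

Fix $t$ and $s$. We have $p(t\beta F,sbF)(x,z)=q_s(F(x),z)$, where
$$q_s(\lambda,\cdot)=p_{s\lambda b}\circ\psi_{t\lambda\beta}\in
C^\infty(\Sigma).$$
Let $\{\rho_i\}$ be a finite smooth partition of unity on the interval $F(X)$,
and choose points $\lambda_i$ in the supports. The function $W=q_s(F,\cdot)$
commutes with $F$, so
$$\ze(W)=\sum_i\ze\bigl(\rho_i(F)W\bigr).$$
Given $\nu>0$, for a sufficiently fine partition we have
$$\bigl|\rho_i(F)W-\rho_i(F)\,q_s(\lambda_i,\cdot)\bigr|\le\nu\,\rho_i(F).$$
The function $\rho_i(F)\,q_s(\lambda_i,\cdot)$ commutes with $\rho_i(F)$, and
$\sum_i\ze(\rho_i(F))=1$. By monotonicity,
$$\Bigl|\ze(W)-\sum_i\theta_{\rho_i(F)}\bigl(q_s(\lambda_i,\cdot)\bigr)\Bigr|
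\le\nu,$$
where the admissible functionals $\theta_{\rho_i(F)}$ are those of Section
\ref{cond}. The same holds with $q_0$ in place of $q_s$.

Each $\theta_{\rho_i(F)}$ is invariant under $\psi_{t\lambda_i\beta}$. So
\eqref{shift} and \eqref{kxi} give
$$\theta_{\rho_i(F)}\bigl(q_s(\lambda_i,\cdot)\bigr)
-\theta_{\rho_i(F)}\bigl(q_0(\lambda_i,\cdot)\bigr)
=\kappa\,s\,\lambda_i\,\xi\bigl(\rho_i(F)\bigr).$$
The sum over $i$ equals $\kappa s\,\xi\bigl(\sum_i\lambda_i\rho_i(F)\bigr)$. It
tends to $\kappa s\,\xi(F)$ as the partition is refined. This proves
\eqref{incr}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
Average as in Section \ref{cond}, keeping only the marginal $\ze_X$ fixed. The
marginal on $T^2$ becomes invariant under translations. On functions of one
coordinate it is therefore the Lebesgue measure, so $\alpha=1$ for a coordinate
circle $c$. By \eqref{decomp}, $\xi=\ze_X$.

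Take a collar of $c$ and a single band crossing it. Lemma \ref{density} and the
proofs of (b)--(e) use neither the other two collars nor the genus, and they
apply with $H^2$ omitted. They give a function $\varphi:\cG\to\R$ such that
$-\varphi$ satisfies \eqref{stable} and $\varphi(\phi_F)=\ze_X(F)$ for
normalized $F$. The proposition follows.
\end{proof}

\end{document}
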